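\documentclass[12pt]{article}
\usepackage{a4}
\usepackage[fleqn]{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\one}{\mathbf 1}
\newcommand{\Kt}{\widetilde K}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\red}{red}

\begin{document}
\title{Leading coefficients of intertwining operators and equivariant
quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{sloppy}

\section{Introduction}

Deformation quantization \cite{BFFLS} replaces the commutative
product of functions on a Poisson manifold by an associative product
whose commutator is given, to first order, by the Poisson bracket.
Such a product always exists \cite{Kon}. When the manifold is
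homogeneous, one also wants the product to be invariant and to be
given by a closed formula.

For semisimple coadjoint orbits, formulas of this kind were obtained
in \cite{AL, DM, EEM, KMST} from the Shapovalov form and the dynamical
Yang-Baxter equation. Karolinsky, Stolin, and Tarasov \cite{KST1}
extended the construction to all irreducible highest weight modules.
Let $\g$ be a complex semisimple Lie algebra, $F=\mathbb C[G]$ the
algebra of matrix elements of its finite-dimensional representations,
and $V(\lambda)$ the irreducible module with an arbitrary highest
weight $\lambda$. Their main theorem says that passing to the leading
coefficient gives an isomorphism
\[
\Hom_\g(V(\lambda),V(\lambda)\otimes F)\simeq
F[0]^{K_\lambda+\Kt_\lambda},
\]
and that the composition of intertwining operators becomes the product
$f_1\star_\lambda f_2=
\mu\bigl(\overrightarrow{J_{\red}(\lambda)}(f_1\otimes f_2)\bigr)$.
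Here $K_\lambda\subset U\n_-$ and $\Kt_\lambda\subset U\n_+$ are the
kernels of the Shapovalov pairing, and $J_{\red}(\lambda)$ is a lift of
the inverse Shapovalov form of $V(\lambda)$. This is the content of
Theorems 9, 10, and 18 of \cite{KST1}.

The aim of the present paper is to give a short proof of this theorem
for all $\lambda$. There are two things to understand: which elements
of $F[0]$ are leading coefficients of singular vectors
$\xi\in V(\lambda)\otimes F$, and when the morphism from the Verma
module $M(\lambda)$ defined by $\xi$ descends to $V(\lambda)$.

The first question is classical. For finite-dimensional modules it
goes back to Kostant \cite{Kos} and to Parthasarathy, Ranga Rao, and
Varadarajan \cite{PRV}. For irreducible highest weight modules the
answer is given in \cite{KST1}, and in a concise form by Mudrov
\cite[Lemma 3.1, Proposition 3.2, Lemma 4.3]{Mu}. We follow the same
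idea, written in coordinates.

The second question is the one that makes the known proof long. In
\cite{KST1} it is reduced to a mirror image of the first. For this one
introduces the opposite Verma module $\widetilde M(-\lambda)$, the
restricted duals of both Verma modules, and the module
$M(\lambda)\otimes\widetilde M(-\lambda)$, and compares three spaces
of morphisms by means of four isomorphisms. The later proof for quantum
groups \cite{KST2} follows this plan and uses the universal $R$-matrix
to interchange the tensor factors.

We replace all of this by one observation. The obstruction to descent
is the \emph{submodule} $K_\lambda\xi$, and its leading coefficients
are $\overrightarrow{K_\lambda}f$, where $f$ is the leading coefficient
of $\xi$. A submodule of $V(\lambda)\otimes F$ whose leading
coefficients vanish is zero. This last fact is a form of the familiar
uniqueness of a singular vector with given leading coefficient, but we
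have not found it applied to $K_\lambda\xi$ in the literature. The
resulting proof uses only the Leibniz rule and the non-degeneracy of
the Shapovalov form on $V(\lambda)$. It gives the inverse isomorphism
at the same time, and it applies to quantum groups with no use of the
$R$-matrix.

Section \ref{Sect-prelim} recalls the Shapovalov form. The main theorem
is proved in Subsection \ref{Subsect-general}, and Subsection
\ref{Subsect-quantum} treats its quantum version. In Section
\ref{Sect-limit} the same formulas give a short proof of the limit
theorem of \cite{KST1}.

Except in Subsection \ref{Subsect-quantum}, we work over $\mathbb C$.
Statements of \cite{KST1} are numbered as in the preprint of July 2005.
None of them is used in the proofs.

\section{Shapovalov form preliminaries}\label{Sect-prelim}

Let $\g=\n_-\oplus\h\oplus\n_+$ be a finite-dimensional semisimple Lie
algebra with a triangular decomposition, and let $\lambda\in\h^*$. We
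write $\one_\lambda$ for the generator of $M(\lambda)$ and $v$ for its
image in the irreducible quotient $V(\lambda)$. For $w\in V(\lambda)$
let $\langle w\rangle$ be the coefficient of $v$ in the weight
decomposition of $w$. Thus $\langle\n_-V(\lambda)\rangle=0$.

Let $x\mapsto\overline x$ be the antipode of $U\g$, let $\omega$ be the
Chevalley anti-involution, and put $\theta(y)=\omega(\overline y)$, so
that $\theta:U\n_-\to U\n_+$ is an isomorphism. The Shapovalov pairing
and the Shapovalov form are
\[
\pi_\lambda(x\otimes y)=\langle\overline x\,y\,v\rangle,\qquad
\mathbb S_\lambda(y'\otimes y)=\pi_\lambda(\theta(y')\otimes y),
\]
where $x\in U\n_+$ and $y,y'\in U\n_-$. Denote by
$\Kt_\lambda\subset U\n_+$ and $K_\lambda\subset U\n_-$ the left and
right kernels of $\pi_\lambda$. For a $\g$-module $L$ with zero weight
space $L[0]$, set
\[
L[0]^{K_\lambda+\Kt_\lambda}=
\{l\in L[0]\,|\,K_\lambda l=\Kt_\lambda l=0\}.
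\]
The spaces $L[0]^{K_\lambda}$ and $L[0]^{\Kt_\lambda}$ are defined in
the same way. Since the counit vanishes on both kernels, this agrees
with the notation of \cite{KST1}.

We need only the following standard facts (see \cite{Sh} or
\cite[Sections 3.14, 3.15]{H}): the form $\mathbb S_\lambda$ is
symmetric, distinct weight spaces are orthogonal, and
$K_\lambda\one_\lambda$ is the maximal proper submodule of
$M(\lambda)$. So $K_\lambda$ is the annihilator of $v$ in $U\n_-$,
$\Kt_\lambda=\theta(K_\lambda)$, and $\mathbb S_\lambda$ induces a
non-degenerate form on every weight space of $V(\lambda)$.

Choose weight vectors $y_0=1,y_1,y_2,\ldots$ in $U\n_-$ such that the
$y_iv$ form a basis of $V(\lambda)$. The Gram matrix
$\overline{\mathbb S}_\lambda=
\bigl(\mathbb S_\lambda(y_i\otimes y_j)\bigr)$ is block diagonal, with
one finite invertible block for each weight. The \emph{reduced fusion
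element} of \cite{KST1} is the formal sum
\[
J_{\red}(\lambda)=\sum_iy_i\otimes x_i,\qquad
x_i=\sum_j\bigl(\overline{\mathbb S}_\lambda\bigr)^{-1}_{ij}\,
\theta(y_j).
\]
The weights of $x_i$ and $y_i$ are opposite. If $l$ lies in a
finite-dimensional $\g$-module, then $x_il=0$ for all but finitely many
$i$, so every sum below is finite.

By construction $\pi_\lambda(x_i\otimes y_j)=\delta_{ij}$. Hence for
$w\in V(\lambda)$ and $x\in U\n_+$ we have
\begin{equation}\label{eqn-dual}
w=\sum_i\langle\overline{x_i}\,w\rangle\,y_iv,\qquad
x\equiv\sum_i\pi_\lambda(x\otimes y_i)\,x_i\pmod{\Kt_\lambda}.
\end{equation}
Indeed, the first formula holds for $w=y_jv$. In the second, both sides
have the same pairing with every $y_j$, and the $y_j$ span $U\n_-$
modulo $K_\lambda$.

\section{Intertwining operators and equivariant quantization for
arbitrary $\lambda$}\label{Sect-main}

\subsection{General construction}\label{Subsect-general}

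Let $L$ be a direct sum of finite-dimensional $\g$-modules. For
$x\in U\n_+$ define a linear map
\[
c_x:V(\lambda)\otimes L\to L,\qquad
c_x(w\otimes l)=\langle\overline x\,w\rangle\,l.
\]
In particular, $\xi=v\otimes c_1(\xi)\,+$ terms whose first factor has
lower weight. We call $c_1(\xi)$ the \emph{leading coefficient} of
$\xi$. Define
\[
\Theta:\Hom_\g(V(\lambda),V(\lambda)\otimes L)\to L[0],\qquad
\Theta(\varphi)=c_1(\varphi(v)).
\]

\begin{theorem}\label{thm-theta}
For every $\lambda\in\h^*$ the map $\Theta$ is injective, and its image
is $L[0]^{K_\lambda+\Kt_\lambda}$. If $\Theta(\varphi)=l$, then
$\varphi(v)=J_{\red}(\lambda)(v\otimes l)$.
\end{theorem}

Now take $L=F$, with the left regular action
$(\overrightarrow af)(b)=f(ba)$, $a,b\in U\g$. The multiplication $\mu$
of $F$ is an associative morphism of $\g$-modules. Therefore
\[
\varphi_1*\varphi_2=(\id\otimes\mu)\circ(\varphi_1\otimes\id)\circ
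\varphi_2
\]
is an associative product on
$\Hom_\g(V(\lambda),V(\lambda)\otimes F)$. Let $\star_\lambda$ be the
product on $F[0]^{K_\lambda+\Kt_\lambda}$ that corresponds to it under
$\Theta$.

\begin{theorem}\label{thm-star}
For all $f_1,f_2\in F[0]^{K_\lambda+\Kt_\lambda}$,
\[
f_1\star_\lambda f_2=
\mu\left(\overrightarrow{J_{\red}(\lambda)}(f_1\otimes f_2)\right).
\]
\end{theorem}

The proofs rest on three identities. For $\xi\in V(\lambda)\otimes L$,
$e\in\n_+$, $x\in U\n_+$, and $y\in U\n_-$,
\begin{gather}
\xi=\sum_iy_iv\otimes c_{x_i}(\xi),\label{eqn-expand}\\
c_{ex}(\xi)=e\,c_x(\xi)-c_x(e\xi),\label{eqn-plus}\\
c_1(y\xi)=y\,c_1(\xi).\label{eqn-minus}
\end{gather}
To check them, take $\xi=w\otimes l$. Then \eqref{eqn-expand} is the
first formula in \eqref{eqn-dual}. Identity \eqref{eqn-plus} follows
from $e\xi=ew\otimes l+w\otimes el$ and
$\overline{ex}=-\overline xe$. It suffices to prove \eqref{eqn-minus}
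for $y\in\n_-$, and then it follows from
$y\xi=yw\otimes l+w\otimes yl$ and $\langle yw\rangle=0$.

\begin{lemma}\label{lem-key}
If $N$ is a submodule of $V(\lambda)\otimes L$ and $c_1(N)=0$, then
$N=0$.
\end{lemma}

\begin{proof}
By \eqref{eqn-plus}, $c_x(N)=0$ implies $c_{ex}(N)=0$ for all
$e\in\n_+$. So $c_x(N)=0$ for all $x\in U\n_+$, and $N=0$ by
\eqref{eqn-expand}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-theta}]
Let $\varphi$ be an intertwining operator, $\xi=\varphi(v)$, and
$l=c_1(\xi)$. Since $\n_+\xi=0$, identity \eqref{eqn-plus} gives by
induction
\begin{equation}\label{eqn-singular}
c_x(\xi)=xl\quad\text{for all }x\in U\n_+.
\end{equation}
By \eqref{eqn-expand}, $\xi=\sum_iy_iv\otimes x_il$. This is the stated
formula, and it shows that $\Theta$ is injective. Since $c_x=0$ for
$x\in\Kt_\lambda$, we get $\Kt_\lambda l=0$ from \eqref{eqn-singular}.
Since $K_\lambda\xi=\varphi(K_\lambda v)=0$, we get $K_\lambda l=0$
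from \eqref{eqn-minus}.

Conversely, let $l\in L[0]^{K_\lambda+\Kt_\lambda}$, and put
$\xi=\sum_iy_iv\otimes x_il$. This vector has weight $\lambda$. It
satisfies \eqref{eqn-singular}, because
$c_x(\xi)=\sum_i\pi_\lambda(x\otimes y_i)\,x_il=xl$ by
\eqref{eqn-dual} and $\Kt_\lambda l=0$. Then \eqref{eqn-plus} gives
$c_x(e\xi)=0$ for all $x\in U\n_+$ and $e\in\n_+$, so $\n_+\xi=0$ by
\eqref{eqn-expand}. Thus there is a morphism
$M(\lambda)\to V(\lambda)\otimes L$ with $\one_\lambda\mapsto\xi$. It
maps the maximal proper submodule $K_\lambda\one_\lambda$ onto the
submodule $N=K_\lambda\xi$. By \eqref{eqn-minus},
$c_1(N)=K_\lambda l=0$, so $N=0$ by Lemma \ref{lem-key}. Hence the
morphism descends to an operator $\varphi$ on $V(\lambda)$, and
$\Theta(\varphi)=c_1(\xi)=l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-star}]
Let $\Theta(\varphi_1)=f_1$ and $\Theta(\varphi_2)=f_2$. By Theorem
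\ref{thm-theta},
$\varphi_2(v)=\sum_iy_iv\otimes\overrightarrow{x_i}f_2$. Using
$\varphi_1(y_iv)=y_i\varphi_1(v)$ and \eqref{eqn-minus}, we obtain
\[
\Theta(\varphi_1*\varphi_2)=
\sum_ic_1\bigl(y_i\varphi_1(v)\bigr)\cdot\overrightarrow{x_i}f_2=
\sum_i\bigl(\overrightarrow{y_i}f_1\bigr)
\bigl(\overrightarrow{x_i}f_2\bigr).\qedhere
\]
\end{proof}

\begin{remark}
The product $\star_\lambda$ is equivariant: the right regular action of
$\g$ on $F$ is by derivations of $\mu$ and commutes with the left one,
so by Theorem \ref{thm-star} it is by derivations of $\star_\lambda$.
\end{remark}

\begin{remark}
The proof does not use that the source and the target have the same
highest weight. Replacing $M(\lambda)$ by $M(\nu)$, we get for all
$\lambda,\nu\in\h^*$
\[
\Hom_\g(V(\nu),V(\lambda)\otimes L)\simeq
\{l\in L[\nu-\lambda]\,|\,K_\nu l=\Kt_\lambda l=0\}.
\]
\end{remark}

\subsection{Application to quantum groups}\label{Subsect-quantum}

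Let $\check U_q\g$ be the quantized enveloping algebra in the
conventions of \cite[Section 2]{KST2}, with antipode $\sigma$. Denote
its Chevalley generators by $X_\alpha$, $Y_\alpha$, where $\alpha$ is a
simple root. The element $k_\alpha$ acts on vectors of weight $\nu$ by
$q^{(\nu|\alpha)}$, and
\begin{gather*}
\Delta(X_\alpha)=X_\alpha\otimes1+k_\alpha\otimes X_\alpha,\qquad
\sigma(X_\alpha)=-k_\alpha^{-1}X_\alpha,\\
\Delta(Y_\alpha)=Y_\alpha\otimes k_\alpha^{-1}+1\otimes Y_\alpha.
\end{gather*}
Replace $U\n_\pm$ by the subalgebras $U^\pm$ generated by the
$X_\alpha$ and by the $Y_\alpha$, replace $\overline x$ by $\sigma(x)$,
and let $\theta:U^-\to U^+$ be the isomorphism
$Y_\alpha\mapsto-X_\alpha$. The standard facts of Section
\ref{Sect-prelim} remain valid. Let $L$ be a direct sum of
finite-dimensional weight modules, and let $F$ be the quantized algebra
of functions. The following result is \cite[Theorems 5 and 14]{KST2}.

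\begin{theorem}\label{thm-quantum}
Theorems \ref{thm-theta} and \ref{thm-star} hold for $\check U_q\g$.
\end{theorem}

\begin{proof}
Identity \eqref{eqn-expand} is unchanged, and \eqref{eqn-minus} follows
from the formula for $\Delta(Y_\alpha)$. If $x\in U^+$ has weight
$\beta$, then
$\langle\sigma(x)k_\alpha w\rangle=
q^{(\lambda-\beta|\alpha)}\langle\sigma(x)w\rangle$. Since
$\Delta(X_\alpha)=(k_\alpha\otimes1)
\bigl(1\otimes X_\alpha-\sigma(X_\alpha)\otimes1\bigr)$, identity
\eqref{eqn-plus} becomes
\[
c_{X_\alpha x}(\xi)=X_\alpha\,c_x(\xi)-
q^{-(\lambda-\beta|\alpha)}\,c_x(X_\alpha\xi).
\]
The non-zero scalar in the last term affects none of the arguments in
Subsection \ref{Subsect-general}, the inductions being carried out over
monomials in the $X_\alpha$.
\end{proof}

\section{Limits of the fusion element}\label{Sect-limit}

We return to $U\g$. Call $\lambda$ generic if $M(\lambda)$ is
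irreducible, and write $J(\lambda)=J_{\red}(\lambda)$ in this case. For
a fixed $g\in F[0]$ and generic $\lambda$, the elements
\[
Z_\lambda=J(\lambda)(1\otimes g)\in U\n_-\otimes F
\]
all lie in the finite-dimensional space
$\sum_\beta U\n_-[-\beta]\otimes\overrightarrow{U\n_+[\beta]}\,g$.
Limits below are taken over generic $\lambda$.

If $\lambda_0$ has the good regularity property of
\cite[Subsection 4.2]{KST1}, then by definition $Z_\lambda$ has a limit
at $\lambda_0$ for every $g\in F[0]^{\Kt_{\lambda_0}}$. So the next
statement contains \cite[Theorem 27]{KST1}. We do not revisit the
question of which weights have this property.

\begin{theorem}\label{thm-limit}
Suppose that $Z_\lambda$ has a limit $Z$ as $\lambda\to\lambda_0$. Then
for every $f\in F[0]^{K_{\lambda_0}}$,
\[
\lim_{\lambda\to\lambda_0}\overrightarrow{J(\lambda)}(f\otimes g)=
\overrightarrow{J_{\red}(\lambda_0)}(f\otimes g).
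\]
\end{theorem}

\begin{proof}
For generic $\lambda$ we have $\Kt_\lambda=0$, so \eqref{eqn-dual}
gives $(\pi_\lambda\otimes\id)(x\otimes Z_\lambda)=\overrightarrow xg$
for all $x\in U\n_+$. The values of $\pi_\lambda$ are polynomials in
$\lambda$, so we may pass to the limit. It follows that the image $\xi$
of $Z$ in $V(\lambda_0)\otimes F$ satisfies
$c_x(\xi)=\overrightarrow xg$. By \eqref{eqn-expand},
$\xi=J_{\red}(\lambda_0)(v\otimes g)$, that is,
\[
Z-J_{\red}(\lambda_0)(1\otimes g)\in K_{\lambda_0}\otimes F.
\]
It remains to apply the linear map
$y\otimes g'\mapsto\overrightarrow yf\otimes g'$, which vanishes on
$K_{\lambda_0}\otimes F$ and sends $Z_\lambda$ to
$\overrightarrow{J(\lambda)}(f\otimes g)$.
\end{proof}

\end{sloppy}

\end{document}
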